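\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proof}{{\noindent\sc Proof.}}{\hfill\rule{2.5mm}{3mm}\bigskip}

\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\bW}{\overline{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

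\begin{center}
{\bf\large ON CHAINS OF 2-FOLD COVERS OF SYMMETRIC GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be an arc-transitive group of automorphisms of a finite connected graph $X$ of valency $d\ge3$, and consider chains of consecutive $2$-covers of $X$ along which $G$ lifts. Feng, Kutnar, Malni\v c and Maru\v si\v c proved that for $d=3$ at most two covers in such a chain are split. In this paper the best possible bound is found for every valency. It is $2$ if $d$ is a prime congruent to $3$ modulo $4$, and it is $3$ if $d=4$ or $d$ is a prime congruent to $1$ modulo $4$. For all other $d$ there is no bound. A formula for the maximal number of split covers over a given pair $(X,G)$ is obtained as well.

Non-split covers are also considered. It is shown that an infinite chain exists if and only if $G_v$ preserves a partition of the neighbours of $v$ into two parts of equal size, and the maximal length is computed in the remaining case. In particular, chains over cubic graphs are finite, although their lengths are unbounded. These results answer the three problems posed by the above authors.
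\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

Let $\wp\colon\tX\to X$ be a regular covering projection of connected graphs, and let $G\le\Aut X$. If every element of $G$ lifts along $\wp$, then $\wp$ is {\em $G$-admissible}, and the lifts form an extension $\tG$ of the group of covering transformations $\CT(\wp)$ by $G$. The projection is {\em split} (relative to $G$) if $\CT(\wp)$ has a complement in $\tG$, and {\em split-transitive} if, in addition, every complement is transitive on the vertices of $\tX$. For the lifting problem we refer to \cite{D74}, and for structural and algorithmic results on split lifts to \cite{MP16,MP19}.

We are concerned with {\em $2$-covers}, for which $\CT(\wp)\cong\ZZ_2$. Graphs are simple and connected and, except for universal covering trees, finite. By a {\em pair $(X,G)$ of valency $d$} we mean a graph $X$ of valency $d\ge3$ together with an arc-transitive group $G\le\Aut X$. A chain of $2$-covers
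\begin{equation}\label{eq:chain}
X_\ell\stackrel{\wp_\ell}{\longrightarrow}X_{\ell-1}\longrightarrow\cdots\longrightarrow X_1\stackrel{\wp_1}{\longrightarrow}X_0=X
\end{equation}
is {\em $G$-admissible} if, starting with $G_0=G$, each $G_{i-1}$ lifts along $\wp_i$ to a group $G_i$. The supremum of $\ell$ over all such chains is the {\em length} of $(X,G)$. Allowing only split covers gives the {\em split-length}, and allowing only split-transitive covers gives the {\em transitive-length}.

These notions are due to Feng, Kutnar, Malni\v c and Maru\v si\v c \cite{FKMM}. They showed that the split-length is always finite and that, if $X$ is cubic, at most two covers in (\ref{eq:chain}) are split \cite[Proposition~5.1 and Theorem~5.3]{FKMM}. They then asked for the split-length in valency greater than $3$, whether a chain of non-split covers can be infinite, and whether the length is bounded for cubic graphs \cite[Problems~6.1--6.3]{FKMM}. We are not aware of later progress on these questions.

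Our main result, Theorem~\ref{the:main}, states that the best possible bound on the number of split covers in a chain of valency $d$ is
\begin{equation}\label{eq:sigma}
\sigma(d)=\left\{\begin{array}{ll}
2 & \mbox{if $d$ is a prime and $d\equiv3\pmod 4$,}\\
3 & \mbox{if $d=4$, or $d$ is a prime and $d\equiv1\pmod 4$,}\\
\infty & \mbox{otherwise.}
\end{array}\right.
\end{equation}
The split-length of an individual pair is given by Theorem~\ref{the:formula}, and the other two problems are settled by Theorems~\ref{the:length} and~\ref{the:unbounded}.

We work on the universal covering tree, as did Djokovi\'c and Miller \cite{DM} for cubic graphs. For composite valencies we adapt a construction of Barbieri and Spiga \cite{BS}, who found arc-transitive groups of valency $4p$, $p$ a prime, which need arbitrarily many generators. For prime valencies we rely on the work of Weiss and Trofimov on vertex stabilizers. The classification of finite simple groups is used through the list of transitive groups of prime degree.

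Section~\ref{sec:examples} contains examples, and in Section~\ref{sec:split} the split-length is computed. Chains with many split covers are constructed in Section~\ref{sec:lower}, and the matching upper bounds are proved in Section~\ref{sec:upper}. Section~\ref{sec:length} deals with chains of arbitrary $2$-covers, and Section~\ref{sec:remarks} with some questions that remain.

\section{Examples}
\label{sec:examples}

We first fix some notation. Given a pair $(X,G)$, let $\{u,v\}$ be an edge and let $b\in G$ interchange $u$ and $v$. Since $X$ is connected, $G=\la G_v,b\ra$. The {\em local group} $L$ is the permutation group induced by $G_v$ on the neighbourhood $X(v)$. The kernel of this action is $G_v^{[1]}$, and $G_{uv}^{[1]}=G_u^{[1]}\cap G_v^{[1]}$. A subgroup of $G_v$ which is normalized by a vertex-transitive group is trivial; this applies in particular if it is normalized by $G_v$ and by $b$.

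By a {\em character} of a group $H$ we mean a homomorphism $H\to\ZZ_2$. The characters form a vector space, whose dimension is denoted by $\rho(H)$. Thus $\rho(H)$ is the rank of $H/H^2$, where $H^2$ is the subgroup generated by all squares. It will turn out that $\sigma(d)$ is the supremum of $\rho(G)$ over all pairs of valency $d$. When $\sigma(d)$ is finite, this supremum is attained on complete bipartite graphs.

\begin{example}\label{ex:two}
{\rm Let $X=K_{d,d}$ and $G=S_d\wr\ZZ_2$. Then $G_v\cong S_{d-1}\times S_d$ and $\rho(G)=2$.}
\end{example}

\begin{example}\label{ex:four}
{\rm Let $X=K_{4,4}$ and $G=\ZZ_2^2\wr\ZZ_2$, with $\ZZ_2^2$ acting regularly. Then $G_v\cong\ZZ_2^2$ and $\rho(G)=3$.}
\end{example}

\begin{example}\label{ex:three}
{\rm Let $d\equiv1\pmod4$ be a prime, and let $\iota\in\ZZ_d$ satisfy $\iota^2=-1$. Take two copies of $\ZZ_d$ as the parts of $X=K_{d,d}$. Let $y$ be the multiplication by $\iota$ on both parts, let $z$ be the multiplication by $-1$ on the first part only, and let $b$ be the natural interchange of the parts. Together with the translations of the two parts, these generate an arc-transitive group $G=\ZZ_d^2\rtimes\la y,z,b\ra$ with $G_v\cong(\ZZ_d\rtimes\ZZ_4)\times\ZZ_2$. In the group $\la y,z,b\ra$, of order $16$, the element $y$ is central and $z^b=zy^2$. Its quotient by $\la y^2\ra$ is therefore elementary abelian, and $\rho(G)=3$.}
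\end{example}

\begin{example}\label{ex:even}
{\rm Let $d\ge4$ be even, $X=K_{d,d}$ and $G=\ZZ_d\wr\ZZ_2$. Here $G_v\cong\ZZ_d$, $G_{uv}=1$ and $\rho(G)=2$. Theorem~\ref{the:formula} will show that the split-length is $0$, and Theorem~\ref{the:length} that there is an infinite $G$-admissible chain. All covers in this chain are non-split.}
\end{example}

\section{The split-length}
\label{sec:split}

Let $(X,G)$ be a pair, let $T\to X$ be the universal covering projection, and let $K$ be its group of covering transformations. The lift $\Gamma\le\Aut T$ of $G$ is called the {\em universal group} of $(X,G)$. We have $X=T/K$ and $G=\Gamma/K$. The groups
$$
A=G_v,\qquad B=G_{\{u,v\}},\qquad C=G_{uv}
$$
may be identified with the stabilizers in $\Gamma$ of a vertex, an edge and an arc of $T$, and then $\Gamma=A*_CB$, see \cite{Se}.

A connected $2$-cover of $T/K$ has the form $T/K_1$ with $|K:K_1|=2$, and $G$ lifts if and only if $K_1$ is normal in $\Gamma$, see \cite{D74}. So the $G$-admissible chains (\ref{eq:chain}) correspond to the series
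\begin{equation}\label{eq:series}
K=K_0>K_1>\cdots>K_\ell,\qquad K_i\trianglelefteq\Gamma,\quad |K_{i-1}:K_i|=2,
\end{equation}
with $X_i=T/K_i$ and $G_i=\Gamma/K_i$. All pairs $(X_i,G_i)$ have universal group $\Gamma$. We regard the characters of $G_i$ as the characters of $\Gamma$ which vanish on $K_i$.

Let $\beta$ be the character of $\Gamma$ with $\beta(A)=0$ and $\beta(b)=1$. Its kernel is the subgroup preserving the two parts of $T$. Hence $X_i$ is bipartite if and only if $\beta(K_i)=0$, and $\wp_i$ is the canonical double cover if and only if $K_i=K_{i-1}\cap\ker\beta$. This happens for exactly one $i$ if $X_\ell$ is bipartite and $X$ is not, and for no $i$ otherwise. By \cite[Proposition~3.3]{FKMM}, the canonical double cover is split but not split-transitive, and every other split $2$-cover is split-transitive.

\begin{lemma}\label{lem:count}
The number of split covers in the chain {\rm(\ref{eq:chain})} is $\rho(G_\ell)-\rho(G)$.
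\end{lemma}

\begin{proof}
Let $\CT(\wp_i)=\la c\ra$. The characters of $G_{i-1}$ are the characters $\chi$ of $G_i$ with $\chi(c)=0$, while the complements of $\la c\ra$ are the kernels of those with $\chi(c)=1$. So $\rho(G_i)-\rho(G_{i-1})$ is $1$ if $\wp_i$ is split, and $0$ if it is not.
\end{proof}

\begin{theorem}\label{the:formula}
Let $(X,G)$ be a pair, and let $\delta$ be the dimension of the space of all characters $\chi$ of $G_v$ such that
\begin{equation}\label{eq:delta}
\chi(b^2)=0\qquad\mbox{and}\qquad\chi(c^b)=\chi(c)\ \mbox{ for all } c\in G_{uv}.
\end{equation}
Then the split-length of $(X,G)$ is
$$
\rho(\Gamma)-\rho(G)=\delta+1-\rho(G),
$$
and no $G$-admissible chain contains more split covers than this. The transitive-length equals the split-length if $X$ is bipartite, and is one less otherwise.
\end{theorem}

\begin{proof}
A character of $\Gamma$ amounts to a character of $A$ and a character of $B$ which agree on $C$. Since $B=C\cup bC$, the restriction to $C$ of a character $\chi$ of $A$ extends to $B$ if and only if (\ref{eq:delta}) holds, and then it does so in two ways. Thus $\rho(\Gamma)=\delta+1$.

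The upper bound follows from Lemma~\ref{lem:count}, as $\rho(G_\ell)\le\rho(\Gamma)$. If $\rho(G_i)<\rho(\Gamma)$, choose a character $\chi$ of $\Gamma$ which does not vanish on $K_i$. Then $K_{i+1}=K_i\cap\ker\chi$ defines a split cover of $X_i$. Starting at $X$, this step can be performed $\rho(\Gamma)-\rho(G)$ times.

If $X$ is bipartite, none of these covers is canonical. Suppose that $X$ is not bipartite. A chain of split-transitive covers then ends in a non-bipartite graph, so that $\rho(G_\ell)\le\rho(\Gamma)-1$. Equality is reached by taking the above characters $\chi$ from a fixed hyperplane which contains all characters of $G$ but not $\beta$.
\end{proof}

\section{Chains with many split covers}
\label{sec:lower}

In view of Theorem~\ref{the:formula}, we look for pairs in which $\Gamma$ has many characters and $G$ has none. We shall use the following consequence of the classification of finite simple groups.

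\begin{proposition}\label{pro:prime}{\rm\cite[p.~99]{Dix}}
A transitive permutation group of prime degree $p$ is one of the following:

{\rm(1)} a subgroup of $\AGL_1(p)$;

{\rm(2)} $A_p$ or $S_p$;

{\rm(3)} $\PSL_2(11)$ or $M_{11}$ with $p=11$, or $M_{23}$ with $p=23$;

{\rm(4)} a group between $\PSL_n(q)$ and $\PGaL_n(q)$, acting on the $p=(q^n-1)/(q-1)$ points or hyperplanes.
\end{proposition}

The next lemma replaces $G$ by a simple group while keeping $\Gamma$. Building alternating quotients by joining coset diagrams goes back to Higman and Conder \cite{Co}, and prime degrees are used for the same purpose in \cite{Wi}. Alternating quotients of amalgams of finite groups are also discussed in \cite{DJ}.

\begin{lemma}\label{lem:alt}
Let $(X,G)$ be a pair with $G_v$ non-cyclic. Then for infinitely many primes $p$ there is a pair $(X',A_p)$ with the same universal group as $(X,G)$.
\end{lemma}

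\begin{proof}
Let $\Delta$ be the set of arcs of $X$, and put $\omega=(v,u)$ and $\bar\omega=(u,v)$. Consider the finest equivalence relation on $\Delta$ for which each $A$-orbit, and each $B$-orbit other than $\{\omega,\bar\omega\}$, lies within one class. We claim that there is only one class.

For an arc $y=\omega^h$, $h\in G$, put $y^*=\omega^{h^{-1}}$. This arc is determined by $y$ up to the action of $C$, so its class is well defined, and every class arises in this way. If $z$ has the same initial vertex as $y$, then $z=\omega^{ah}$ with $a\in A$, and $z^*$ is in the $A$-orbit of $y^*$. If $z$ is the reverse of $y$, then $z=\omega^{bh}$, and $z^*$ is in the $B$-orbit of $y^*$. The latter orbit is $\{\omega,\bar\omega\}$ only if $y\in\{\omega,\bar\omega\}$. Now $X$ is edge-transitive and contains a cycle, so $\{u,v\}$ is not a bridge. Hence any two arcs are linked by moves of these two kinds in which $\omega$ and $\bar\omega$ are never reversed. This proves the claim.

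Let $N$ be a positive even integer. Let $\Omega$ be the disjoint union of a point $\omega_0$ and of $N$ copies $\Delta_1,\ldots,\Delta_N$ of $\Delta$, and let $\omega_i,\bar\omega_i\in\Delta_i$ be the copies of $\omega,\bar\omega$. Denote by $\pi$ the action of $G$ on $\Omega$ which fixes $\omega_0$ and is the natural one on each $\Delta_i$. As $N$ is even, $\pi(G)$ consists of even permutations. The cycle $\tau=(\omega_0\ \omega_1\ \ldots\ \omega_N)$ moves only fixed points of $\pi(C)$, and so it centralizes $\pi(C)$. Therefore
$$
\varphi(a)=\pi(a)\quad(a\in A),\qquad \varphi(x)=\tau^{-1}\pi(x)\tau\quad(x\in B)
$$
defines a homomorphism $\varphi\colon\Gamma\to\mathrm{Alt}(\Omega)$. In passing from $\pi(B)$ to $\varphi(B)$, the orbits $\{\omega_0\}$ and $\{\omega_i,\bar\omega_i\}$ are replaced by
$$
\{\omega_1\},\quad\{\bar\omega_1,\omega_2\},\quad\ldots,\quad\{\bar\omega_{N-1},\omega_N\},\quad\{\bar\omega_N,\omega_0\},
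$$
and the other orbits are unchanged. By the claim, each $\Delta_i$ lies in one orbit of $\varphi(\Gamma)$. It follows that $\varphi(\Gamma)$ is transitive.

By Dirichlet's theorem, the sum of the reciprocals of the primes congruent to $1$ modulo $2|\Delta|$ diverges. The corresponding sum for the odd primes of the form $(q^n-1)/(q-1)$ converges, since $n\ge3$ or $q$ is a power of $2$. So there are infinitely many $N$ for which $p=|\Omega|=N|\Delta|+1$ is a prime greater than $23$ and not of this form. The non-cyclic group $\varphi(A)\cong A$ fixes $\omega_0$, whence $\varphi(\Gamma)\not\le\AGL_1(p)$. By Proposition~\ref{pro:prime}, $\varphi(\Gamma)=A_p$.

The kernel $K'$ of $\varphi$ meets $A$ and $B$ trivially, so it acts on $T$ freely and without inversions. The quotient $X'=T/K'$ has a loop only if $\varphi(b)\in\varphi(A)$, and multiple edges only if $\varphi(a)\in\varphi(A^b)$ for some $a\in A\setminus C$. But $\varphi(A)$ fixes $\omega_0$, while $\varphi(b)$ maps $\omega_0$ to $\bar\omega_N$, whose stabilizer in $A$ is $C$. So neither happens, and $(X',\Gamma/K')$ is the required pair.
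\end{proof}

It remains to find pairs with $\rho(G)$ large. As in \cite{BS}, we let an ideal of a modular group algebra act on a lexicographic product. The base graph is different, and this allows us to reach every composite valency other than $4$.

\begin{construction}\label{con:composite}
{\rm Let $m\ge2$, $k\ge3$ and $j\ge2$. Let $R$ be the free associative $\FF_2$-algebra on $t_1,\ldots,t_k$, taken modulo all $t_i^2$ and all words of length $j+1$. The words of length at most $j$ with no two consecutive letters equal form a basis of $R$. The elements $s_i=1+t_i$ are distinct involutions and generate a finite group $P$ of units. Let $\theta$ be the automorphism of $R$ which permutes $t_1,\ldots,t_k$ cyclically. The Cayley graph $Y$ of $P$, with edges $\{x,s_ix\}$, has valency $k$. The group $J=P\rtimes\la\theta\ra$, where $P$ acts by right multiplication, is arc-transitive on $Y$.

The inclusion $P\subset R$ extends to a $J$-equivariant algebra homomorphism $\eta\colon\FF_2P\to R$, which is onto because $t_i=1+s_i$. Let $R_j$ be the span of the words of length $j$, and put $V=\eta^{-1}(R_j)$. This is a submodule of the permutation module $\FF_2P$ of $J$.

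Let $X$ have vertex set $P\times\{1,\ldots,m\}$, with $(x,i)$ adjacent to $(x',i')$ whenever $x$ is adjacent to $x'$ in $Y$. Then $S_m\wr J\le\Aut X$. Taking signs in all coordinates gives an epimorphism $S_m\wr J\to\FF_2P\rtimes J$. Let $G$ be the preimage of $V\rtimes J$.}
\end{construction}

\begin{proposition}\label{pro:composite}
In Construction~{\rm\ref{con:composite}}, $(X,G)$ is a pair of valency $mk$ with $\rho(G)\ge(k-1)^{j-1}$.
\end{proposition}

\begin{proof}
The group $P$ acts trivially on $R_j$, and $\theta$ permutes the $k(k-1)^{j-1}$ basis words of $R_j$ in orbits of size $k$. Summing the coefficients over each orbit, and composing with $\eta$, gives a $J$-invariant linear map of $V$ onto $\ZZ_2^{(k-1)^{j-1}}$. Hence $V\rtimes J$, and with it $G$, has this group as a quotient.

Clearly $X$ is connected of valency $mk$. For arc-transitivity it suffices to show that $G$ is transitive on the $m^2$ arcs over a given arc $(x,x')$ of $Y$. If $m\ge3$, this holds because $G$ contains $A_m^{|P|}$. If $m=2$, we need the projection of $V$ to the coordinates $x,x'$ to be all of $\FF_2^2$. This projection is invariant under the interchange of the coordinates. So if it is proper, every vector of $V$ takes equal values at $x$ and $x'$, hence at any two adjacent vertices, and is constant. This is impossible since $\dim V\ge2$.
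\end{proof}

\section{Valency four and prime valencies}
\label{sec:upper}

We now show that $\rho(G)\le\sigma(d)$. For $H\le G$, let $\mu(H)$ be the rank of the image of $H$ in $G/G^2$. Conjugate subgroups have the same image, and so do $H$ and any subgroup of odd index in $H$. Moreover,
\begin{equation}\label{eq:mu}
\rho(G)\le\mu(G_v)+1,\qquad\mbox{and}\qquad\mu(H)\le\mu(N)+\rho(H/N)\ \mbox{ for } N\trianglelefteq H.
\end{equation}
Our task is thus to prove that $\mu(G_v)\le\sigma(d)-1$. The first lemma is a form of the argument of Tutte \cite{Tu}; compare \cite{D80,Le}.

\begin{lemma}\label{lem:tutte}
Let $P\le G_v$ and $g\in G$ be such that $|P:P\cap P^g|\le2$ and $\la P,g\ra$ is vertex-transitive. Then $\mu(P)\le1$.
\end{lemma}

\begin{proof}
Put $P_j=P\cap P^g\cap\cdots\cap P^{g^j}$. Then $P_{j+1}=P_j\cap P_j^g$ and $|P_j:P_{j+1}|\le2$. Let $k$ be least with $P_k=P_{k+1}$, so that $g$ normalizes $P_k$. If $k=0$, then $P$ is normal in $\la P,g\ra$, and $P=1$. Let $k\ge1$. For $j\le k-2$, the groups $P_{j+1}$ and $P_{j+1}^{g^{-1}}$ are distinct subgroups of index $2$ in $P_j$, and so they generate $P_j$. Hence $P$ is generated by conjugates of $P_{k-1}$ under powers of $g$. As $P_{k-1}$ and $g$ normalize $P_k$, so does $\la P,g\ra$. Thus $P_k=1$ and $|P_{k-1}|=2$, and the result follows.
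\end{proof}

Let $L_0$ be the stabilizer of $v$ in the group induced by $G_u$ on $X(u)$; it is isomorphic to a point stabilizer of $L$. The group $G_v^{[1]}$ induces on $X(u)$ a normal subgroup $W$ of $L_0$, and $G_v^{[1]}/G_{uv}^{[1]}\cong W$. If $W=1$, then $G_v^{[1]}=G_{uv}^{[1]}$ is normalized by $G_v$ and $b$, and is trivial. We need two known results. The first consists of the Thompson--Wielandt theorem and a theorem of Weiss.

\begin{proposition}\label{pro:TW}
{\rm(1) \cite{Ga,W81}} If $L$ is primitive and $G_{uv}^{[1]}\ne1$, then $G_{uv}^{[1]}$ is an $r$-group for a prime $r$ with $O_r(L_0)\ne1$.

{\rm(2) \cite{W79a}} If $d\ge5$ is a prime and $L\le\AGL_1(d)$, then $G_{uv}^{[1]}=1$.
\end{proposition}

The second is part of the description of stabilizers with projective local group, due to Weiss \cite{W79b,W81} for $n=2$ and to Trofimov \cite{Tr} for $n\ge3$. The description is reproduced in \cite[Theorem~2.4]{HLL}; see also \cite[Section~4]{LL}. Only the orders will be needed.

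\begin{proposition}\label{pro:trofimov}
Let $L$ lie between $\PSL_n(q)$ and $\PGaL_n(q)$, where $n$ is a prime, $q$ is even and $d=(q^n-1)/(q-1)\ge5$. Suppose that $G_{uv}^{[1]}\ne1$. If $n=2$, then $|O_2(G_v)|$ is $q^2$ or $q^3$. If $n\ge3$, then $|O_2(G_v)|$ is one of
$$
q^n,\quad q^{n(n-1)/2},\quad q^{n(n-1)},\quad q^{20}\ (n=3),\quad 2^{n+1}\ (q=2),\quad 2^{30}\ (n=5,\ q=2).
$$
\end{proposition}

\begin{lemma}\label{lem:small}
If $d=3$ then $\mu(G_v)\le1$, and if $d=4$ then $\mu(G_v)\le2$.
\end{lemma}

\begin{proof}
For a neighbour $w\ne u$ of $v$, let $g\in G$ map $(w,v)$ to $(v,u)$. Note that a subgroup is vertex-transitive as soon as its orbit through $v$ contains $X(v)$.

Let $d=3$. If $L$ is regular, then $W=1$ and $|G_v|=3$. Otherwise $P=G_{uv}$ interchanges $w$ with the third neighbour of $v$, so that $\la P,g\ra$ is vertex-transitive. Also, $P\cap P^g$ is the stabilizer in $P$ of $u^g\in X(u)\setminus\{v\}$, and has index at most $2$. By Lemma~\ref{lem:tutte}, $\mu(G_v)=\mu(P)\le1$.

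Let $d=4$. Suppose first that $L$ has two blocks of size $2$. Let $P$ be the subgroup of index $2$ in $G_v$ preserving them, and choose $w$ in the block not containing $u$. As $P$ is transitive on each block, $\la P,g\ra$ is vertex-transitive. The group $G_{uv}=G_{wv}^{\,g}$ has index $2$ in $P$ and lies in $P^g$. Hence $\mu(P)\le1$ and $\mu(G_v)\le2$. In the remaining case $L$ is $A_4$ or $S_4$, and $L_0$ is $\ZZ_3$ or $S_3$. Then $G_{uv}^{[1]}$ has odd order by Proposition~\ref{pro:TW}, and (\ref{eq:mu}) gives $\mu(G_v)\le\rho(W)+\rho(L)\le2$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $d\ge5$ be a prime. Then $\mu(G_v)\le2$, and if $d\equiv3\pmod4$ then $\mu(G_v)\le1$.
\end{lemma}

\begin{proof}
We go through the groups in Proposition~\ref{pro:prime}, regarding $A_5$ and $S_5$ as being of type (4).

Suppose first that $L$ is of type (1), (2) or (3). Then $L_0$ is cyclic of order dividing $d-1$, or is one of $A_{d-1}$, $S_{d-1}$ (with $d\ge7$), $A_5$, $M_{10}$, $M_{22}$. By Proposition~\ref{pro:TW}, $G_{uv}^{[1]}=1$, so that $G_v^{[1]}\cong W$. The groups $G_u^{[1]}$ and $G_v^{[1]}$ are conjugate, and the quotient of $G_{uv}$ by their product is $L_0/W$. As $d$ is odd, we obtain
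$$
\mu(G_v)=\mu(G_{uv})\le\rho(W)+\rho(L_0/W).
$$
Each summand is at most $1$. If $d\equiv3\pmod4$, then $L_0$ has at most one composition factor of order $2$, and the sum is at most $1$.

From now on let $L$ be of type (4), with $q=r^f$ and $r$ a prime. Since $d$ is a prime, $n$ is a prime, $\gcd(n,q-1)=1$ and $f$ is a power of $n$, see \cite[Lemma~2.1]{LL}. Hence $L_0=U\rtimes H$, where $U$ is elementary abelian of order $q^{n-1}$ and $\GL_{n-1}(q)\le H\le\GaL_{n-1}(q)$ acts naturally on $U$. This action is faithful and irreducible, so $U$ is the unique minimal normal subgroup of $L_0$ and $U=O_r(L_0)$. By Proposition~\ref{pro:TW}, $G_{uv}^{[1]}$ is an $r$-group. Put
$$
Q=O_r(G_v)=O_r(G_v^{[1]}),\qquad\bW=WU/U\trianglelefteq H.
$$
Then $G_v^{[1]}/Q\cong\bW$. Moreover, either $G_v^{[1]}=1$, or $U\le W$ and $Q/G_{uv}^{[1]}\cong U$. By (\ref{eq:mu}),
\begin{equation}\label{eq:three}
\mu(G_v)\le\mu(Q)+\rho(\bW)+\rho(L).
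\end{equation}

Consider the last two terms. If $n=2$, then $q\ge4$ is even and $d\equiv1\pmod4$. The group $H$ has a normal subgroup of odd order with cyclic quotient, and $L/\PSL_2(q)$ is cyclic, so $\rho(\bW)+\rho(L)\le2$. If $n\ge3$, then $f$ is odd, whence $\rho(L)=0$ and $\rho(\bW)\le\rho(\bW\cap\GL_{n-1}(q))$. Apart from the cases $\GL_2(2)$ and $\GL_2(3)$, a normal subgroup of $\GL_{n-1}(q)$ is cyclic or is a cyclic extension of the perfect group $\SL_{n-1}(q)$. Inspecting these two cases as well, we find that $\rho(\bW)\le1$, except that $\rho(\bW)=2$ is possible for $(n,q)=(3,3)$, where $d=13$. The lemma therefore follows from (\ref{eq:three}) whenever $\mu(Q)=0$.

Suppose that $\mu(Q)\ge1$. Then $q$ is even, and $G$ has a subgroup $G'$ of index $2$ not containing $Q$. We have $G=QG'$ and $G_v=QG'_v$, where $Q\le G_v^{[1]}$. Consequently $(X,G')$ is again a pair, with the same $L$ and, up to isomorphism, the same $\bW$, but with $O_2(G'_v)=Q\cap G'$ of order $|Q|/2$. If $\mu(Q)\ge2$, the step can be repeated, giving a pair $(X,G'')$ with $|O_2(G''_v)|=|Q|/4$.

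If $G_{uv}^{[1]}=1$, then $|Q|$ is $1$ or $q^{n-1}$. Together with Proposition~\ref{pro:trofimov}, this shows that for $q\ge4$ both $|Q|$ and $|Q|/2$ are powers of $q$, which is absurd. So $q=2$, $n\ge3$ and $L=\SL_n(2)$. Write $|Q|=2^e$. Both $e$ and $e-1$ occur in the list
$$
0,\quad n-1,\quad n,\quad n+1,\quad n(n-1)/2,\quad n(n-1),\quad 20\ (n=3),\quad 30\ (n=5).
$$
The only consecutive integers in this list are $n-1$, $n$, $n+1$. Hence $e\in\{n,n+1\}$, and in particular $Q_0=G_{uv}^{[1]}\ne1$.

We claim that $\bW=1$. If not, then $\bW$ is a nontrivial normal subgroup of $\GL_{n-1}(2)$, and is irreducible on $U$. So $Q/Q_0$ is a chief factor of $G_v^{[1]}$ of order $2^{n-1}$. The group $Q_0$ is normalized by $G_{uv}$ and $b$, and so not by $G_v$. Thus it has exactly $d$ conjugates under $G_v$. These are normal in $G_v^{[1]}$, and the product of any two of them is $Q$. If $Q_1\ne Q_0$ is such a conjugate, it follows that $|Q|=2^{2n-2}|Q_0\cap Q_1|$. As $e\le n+1$, this forces $n=3$, $|Q|=16$ and $Q_0\cap Q_1=1$. But a group of order $16$ cannot contain seven subgroups of order $4$ with pairwise trivial intersections. This proves the claim.

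By (\ref{eq:three}) it remains to exclude $\mu(Q)\ge2$. In that case $e=n+1$, and $Q''=O_2(G''_v)$ has order $2^{n-1}$. Since $\bW=1$, the group $Q''$ is the kernel of $G''_v$ on $X(v)$, and it acts faithfully on $X(u)$ as $U$. The simple group $G''_v/Q''\cong\SL_n(2)$ does not embed in $\Aut Q''\cong\GL_{n-1}(2)$, so $Q''$ is central in $G''_v$. However, $G''_{uv}$ induces $L_0$ on $X(u)$, and $L_0$ does not centralize $U$. This contradiction completes the proof.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{the:main}
Let $d\ge3$, and let $\sigma(d)$ be as in {\rm(\ref{eq:sigma})}.

{\rm(1)} Let $(X,G)$ be a pair of valency $d$, with $d=4$ or $d$ a prime. Then at most $\sigma(d)$ covers in a $G$-admissible chain of $2$-covers are split. If exactly $\sigma(d)$ are split, then one of them is the canonical double cover and the others are split-transitive.

{\rm(2)} For every integer $s$ with $0\le s\le\sigma(d)$ there are infinitely many pairs of valency $d$ with split-length exactly $s$.
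\end{theorem}

\begin{proof}
(1) By (\ref{eq:mu}) and Lemmas~\ref{lem:small} and~\ref{lem:prime}, applied to the pair $(X_\ell,G_\ell)$, we have $\rho(G_\ell)\le\sigma(d)$. The bound follows from Lemma~\ref{lem:count}. If it is attained, then $\rho(G)=0$, so $X$ is not bipartite. On the other hand $X_\ell$ is bipartite, for otherwise its canonical double cover would extend the chain by a further split cover. So exactly one cover in the chain is canonical, and the other split covers are split-transitive.

(2) There is a pair $(X,G)$ of valency $d$ with $G_v$ non-cyclic and $\rho(G)\ge s$. For $d=4$ and for prime $d$, use Examples~\ref{ex:two}--\ref{ex:three}. Any other $d$ can be written as $mk$ with $m\ge2$ and $k\ge3$, and we use Proposition~\ref{pro:composite} with $j$ large; here $G_v$ is non-cyclic as soon as $\rho(G)\ge3$, by (\ref{eq:mu}). Lemma~\ref{lem:alt} now gives infinitely many pairs $(X',A_p)$ with the same universal group $\Gamma$. By Theorem~\ref{the:formula} they have split-length $\rho(\Gamma)\ge\rho(G)\ge s$. After $\rho(\Gamma)-s$ consecutive split covers we arrive at pairs of split-length $s$, with groups $A_p\times\ZZ_2^{\rho(\Gamma)-s}$.
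\end{proof}

\section{Chains of arbitrary $2$-covers}
\label{sec:length}

We now allow non-split covers as well. Observe that $L$ preserves a partition of $X(v)$ into two parts of equal size if and only if $C$ lies in a subgroup of index $2$ in $A$. For a group $H$, let $O^2(H)$ be the intersection of all normal subgroups whose index is a power of $2$. By $H_2$ we denote the second integral homology group, which for a finite group is the Schur multiplier.

\begin{theorem}\label{the:length}
Let $(X,G)$ be a pair with universal group $\Gamma$ and local group $L$.

{\rm(1)} If $L$ preserves a partition into two parts of equal size, then there is an infinite $G$-admissible chain of $2$-covers. All but finitely many of its covers are non-split.

{\rm(2)} Otherwise, $M=O^2(\Gamma)$ has index at most $2|G_{uv}|$ in $\Gamma$, and the length $\lambda$ of $(X,G)$ is finite. It is given by
$$
2^\lambda=\frac{|\Gamma:M|}{|G:H|}\cdot\big|\mathrm{Coker}\big(H_2(M)\to H_2(H)\big)\big|_2,
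$$
where $H=O^2(G)$ and $|\cdot|_2$ is the $2$-part of the order. Moreover, every $G$-admissible chain extends to one of length $\lambda$, and all chains of length $\lambda$ end in the same cover of $X$.
\end{theorem}

\begin{proof}
(1) Let $C\le A_0<A$ with $|A:A_0|=2$. The maps $A\to A/A_0=\la x\ra$ and $B\to B/C=\la y\ra$ are trivial on $C$. They define an epimorphism from $\Gamma$ to the infinite dihedral group $\la x\ra*\la y\ra$. For $j\ge0$ let $N_j$ be the preimage of $\la(xy)^{2^j}\ra$. Then $\Gamma>N_0>N_1>\cdots$ is a series of normal subgroups with factors of order $2$. Intersecting with $K$, which has finite index, and deleting repetitions gives an infinite series (\ref{eq:series}). The last assertion follows from Theorem~\ref{the:formula}.

(2) In a finite $2$-group which is a quotient of $\Gamma$, the images of $A$ and $C$ coincide. Indeed, otherwise the image of $C$ would lie in a subgroup of index $2$ in the image of $A$. So every such quotient is an image of $B$, and $|\Gamma:M|\le|B|=2|G_{uv}|$. In particular $M$ is finitely generated. Hence $\Gamma/M^2$ is a finite $2$-group, which implies that $M^2=M$. Thus $M/[M,M]$ is finite of odd order.

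Let $N'\le N$ be normal subgroups of $\Gamma$ with $N/N'$ a finite $2$-group. They can be joined by a series of normal subgroups of $\Gamma$ with factors of order $2$ if and only if $\Gamma$ induces a $2$-group of automorphisms on $N/N'$. This in turn is equivalent to $[N,M]\le N'$.

Put $R=K\cap M$, so that $M/R\cong MK/K=H$. Consider the five-term exact sequence \cite[Chapter~VII]{Br}, which begins
$$
H_2(M)\longrightarrow H_2(H)\longrightarrow R/[R,M]\longrightarrow M/[M,M].
$$
It shows that the abelian group $R/[R,M]$ is finite, and that the $2$-part of its order equals that of the cokernel in the statement. Let $K_*/[R,M]$ be its largest subgroup of odd order; then $K_*\trianglelefteq\Gamma$. Since $[K,M]\le R$ and $[R,M]\le K_*$, there is a series (\ref{eq:series}) passing through $R$ and ending in $K_*$. In particular $K/K_*$ is a $2$-group and $[K,M]\le K_*$.

Conversely, take any series (\ref{eq:series}). Then $[R,M]\le[K,M]\le K_\ell$, and $R/(R\cap K_\ell)$ is a $2$-group, so $K_*\le K_\ell$. As $[K_\ell,M]\le K_*$, the series can be continued down to $K_*$. Therefore $2^\lambda=|K:R|\,|R:K_*|$. Finally, $|K:R|=|KM:M|=|\Gamma:M|/|G:H|$.
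\end{proof}

Combining this with Example~\ref{ex:even} gives the answer to \cite[Problem~6.2]{FKMM}.

\begin{corollary}
An infinite admissible chain of non-split $2$-covers exists over some pair of valency $d$ if and only if $d$ is even. Every pair of odd valency, and every pair with primitive local group, has finite length.
\end{corollary}

\begin{example}
{\rm Let $X$ be the Petersen graph and $G=A_5$. Then $A\cong S_3$, $B\cong\ZZ_2^2$ and $C\cong\ZZ_2$. Thus $\delta=1$, and the split-length is $2$. The group $\Gamma$ maps onto $B$ with kernel $M\cong\ZZ_3*\ZZ_3$, and $H_2(M)=0$. Since $H_2(A_5)\cong\ZZ_2$, we get $2^\lambda=4\cdot2$. So the length is $3$, and every maximal chain ends in a graph of order $80$.}
\end{example}

It is asked in \cite[Section~6]{FKMM} whether chains of length $4$ exist over cubic graphs, and whether the length is bounded. In fact there is no bound, even when the stabilizers are prescribed and only non-split covers are allowed.

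\begin{theorem}\label{the:unbounded}
Let $(X,G)$ be a pair with $G_v$ non-cyclic, and let $k\ge1$. Then there is a pair $(X',G')$ with the same universal group which has a $G'$-admissible chain of $k$ consecutive non-split $2$-covers. In particular, for each $s\in\{2,3,4,5\}$ the lengths of the cubic pairs with an $s$-regular group are finite but unbounded.
\end{theorem}

\begin{proof}
Fix a finite presentation of $\Gamma$, with $m$ relators. By Lemma~\ref{lem:alt}, there are pairs with universal group $\Gamma$ and groups $A_{p_1},\ldots,A_{p_{m+k}}$, where the $p_i\ge5$ are distinct primes. Let $K'$ be the intersection of the corresponding normal subgroups of $\Gamma$. Then $G'=\Gamma/K'$ is the direct product of the $A_{p_i}$, and $X'=T/K'$ is simple because it covers a simple graph.

Let $\hat G$ be the direct product of the perfect double covers $2.A_{p_i}$. Its centre $Z$ is $\ZZ_2^{m+k}$, and $\hat G/Z=G'$. Lift the images of the generators of $\Gamma$ to $\hat G$ arbitrarily. The values of the relators on these lifts generate a subgroup $Z_0\le Z$ of rank at most $m$, and we obtain a homomorphism $\psi\colon\Gamma\to\hat G/Z_0$ lifting $\Gamma\to G'$. The image of $\psi$ supplements the central subgroup $Z/Z_0$ of a perfect group, so $\psi$ is onto. Hence $K'/\ker\psi\cong Z/Z_0$ is central in $\Gamma/\ker\psi$ and has rank at least $k$. This yields a series (\ref{eq:series}) of length $k$ starting at $K'$, in which all the groups $\Gamma/K_i$ are perfect. By Lemma~\ref{lem:count}, none of the corresponding covers is split.
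\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

A group $G$ needs at least $\rho(G)$ generators. So Proposition~\ref{pro:composite} extends the result of \cite{BS} from valencies $4p$ to all composite valencies $d\ge6$. As observed in \cite{BS}, the number of generators is bounded for $d\le4$, and also whenever $|G_v|$ is bounded, which is the case for prime $d$ by the work of Weiss and Trofimov. Hence the number of generators of an arc-transitive group of valency $d\ge3$ is bounded precisely when $\sigma(d)$ is finite.

The local groups in Construction~\ref{con:composite} are imprimitive. If the local group is primitive, a bound on the split-length in terms of $d$ would follow from the Weiss conjecture, but it may be easier to obtain.

\begin{problem}
For which transitive permutation groups $L$ is the split-length bounded over all pairs with local group $L$? Is this so for every primitive group $L$?
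\end{problem}

Finally, the chain in Theorem~\ref{the:length}(1) may have to begin with some split covers. This happens, for instance, if $G$ is perfect, since non-split $2$-covers then lead only to perfect central extensions of $G$.

\begin{problem}
Which pairs $(X,G)$ have an infinite $G$-admissible chain in which every cover is non-split?
\end{problem}

\end{document}
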